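\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[The first eigenvalue of large hyperbolic balls]
{An elementary approach to the first eigenvalue of large hyperbolic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krist\'aly's harmonic-type expansions for the first
Dirichlet eigenvalue of large geodesic balls in hyperbolic space. All dimensions
are treated at once, and no theory of special functions is used. The eigenvalue is
determined by the first zero of a cosine transform whose weight is almost constant
outside a boundary layer, and the harmonic sums are the signed area of that layer.
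The argument also gives the optimal order of the remainder. In addition, we show
that Krist\'aly's non-smooth version of Cheng's comparison theorem follows from one
integration by parts.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to derive by elementary means the results of Krist\'aly
\cite{K} on the first eigenvalue of negatively curved balls. Given an open set
$\Omega$ in a (quasi)metric measure space $(M,d,\mu)$, we write
\[
\lambda_{1,d}(\Omega)=\inf_{u}
\frac{\int_\Omega|\nabla u|_d^2\dd\mu}{\int_\Omega u^2\dd\mu},
\qquad
|\nabla u|_d(x)=\limsup_{y\to x}\frac{u(y)-u(x)}{d(x,y)},
\]
where $u$ runs over the non-zero Lipschitz functions with compact support in
$\Omega$. On a Riemannian manifold this is the bottom of the Dirichlet spectrum.
Our main concern is the ball $B_r^\kappa$ of radius $r$ in the $n$-dimensional
hyperbolic space $(\mathbb H^n_{-\kappa^2},d_h)$ of curvature $-\kappa^2$.

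By McKean \cite{McKean}, $\lambda_{1,d_h}(B_r^\kappa)$ is at least
$(n-1)^2\kappa^2/4$, and it tends to this value as $r\to\infty$, see Chavel
\cite{Chavel}. Two-sided bounds which are sharp for small radii are due to Borisov
and Freitas \cite{BF}. For large radii, Savo \cite{Savo} proved that
\[
\lambda_{1,d_h}(B_r^\kappa)=\frac{(n-1)^2}{4}\kappa^2+\frac{\pi^2}{r^2}+O(r^{-3}),
\]
and Artamoshin \cite{A} determined the sign of the remainder. The coefficient of
$r^{-3}$ was found by Krist\'aly \cite[Theorem 1.1]{K}. It enters the recent work
of Dai, Ennis, Nguyen and Wei \cite{DENW} on the fundamental gap of horoconvex
domains. In his study of the same problem, Park \cite{Park} expressed it, for both
parities of $n$, through the zero-energy scattering length of a radial
Schr\"odinger operator.

Krist\'aly's theorem involves the functions
\[
S_1(\gamma,x)=\frac{\sin(\gamma x)}{\gamma\sinh x},\qquad
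S_k(\gamma,x)=\frac1{\sinh x}\frac{\partial S_{k-1}}{\partial x}(\gamma,x),
\qquad k\ge2,\ \gamma,x>0.
\]
We prove it in the following quantitative form.

\begin{theorem}\label{main}
Let $n\ge2$ and $\kappa>0$. Then
\begin{equation}\label{expansion}
\lambda_{1,d_h}(B_r^\kappa)=\frac{(n-1)^2}{4}\kappa^2
+\frac{\pi^2}{r^2}\left[1+\frac{h_n}{\kappa r}\right]^2+O(r^{-4})
\quad\text{as }r\to\infty,
\end{equation}
where $h_n$ is given below, empty sums being zero.
\begin{enumerate}
\item[(i)] If $n=2l+1$, then $h_n=1+\frac12+\dots+\frac1{l-1}$. Moreover, for every
$r>0$ one has $\lambda_{1,d_h}(B_r^\kappa)=\frac{(n-1)^2}{4}\kappa^2+\alpha^2$,
where $\alpha$ is the least positive root of
$S_l(\frac\alpha\kappa,\kappa r)=0$.
\item[(ii)] If $n=2l$, then
$h_n=2\left(1+\frac13+\dots+\frac1{2l-3}-\ln2\right)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) In \cite{K} the expansion is written with the sign $\sim$, and the argument,
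carried out for $\kappa=1$, determines the terms up to order $r^{-3}$. The bracket
is printed there with $r$ in place of $\kappa r$; the latter is forced by scaling,
see \eqref{scaling}. For $n\ne3$ the remainder in \eqref{expansion} cannot be
improved, see Remark \ref{further}.

(ii) The proof in \cite{K} uses the Gaussian hypergeometric function, an
oscillation criterion and the bounds of \cite{BF}. It then runs two systems of
recurrences, one for each parity, the even one starting from the asymptotics of a
Legendre function. The approach of \cite{Park} goes through the low-energy
behavior of the solutions of a singular differential equation. We need none of
these tools. We write the Dirichlet condition as
\[
\int_0^r(\cosh r-\cosh t)^{\frac{n-3}2}\cos(\alpha t)\dd t=0\qquad(\kappa=1)
\]
and compare the weight with a constant. The constant gives $\alpha r\to\pi$, and
the area between the two graphs gives $h_n$.

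(iii) The integral above is the classical Mehler-type representation of the
spherical function, see Koornwinder \cite{Koo}; we include its short derivation.
The closest precedent for our method is \cite{A}, where spherical means of powers
of the Poisson kernel are used to compare $\alpha$ with $\pi/r$. The passage from
$n$ to $n+2$ by differentiation is also classical, and is used in \cite{K}. Our
contribution is the direct argument of \S\ref{sec-expansion}.
\end{remark}

The second result of \cite{K} extends the comparison theorem of Cheng \cite{Cheng}
to non-smooth spaces. Let $(M,d,\mu)$ be a proper (quasi)metric measure space (see
\S\ref{sec-mms} for conventions), fix $x_0\in M$, and set
$B_\rho(x_0)=\{x:d(x_0,x)<\rho\}$ and
\[
{\sf A}(\rho)=\limsup_{\delta\to0^+}
\frac{\mu(B_{\rho+\delta}(x_0)\setminus B_\rho(x_0))}{\delta},\qquad\rho>0.
\]
We denote by $\omega_n$ the volume of the unit ball of $\mathbb R^n$, and by
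$V_\rho^\kappa$ that of $B_\rho^\kappa$.

\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{cheng}
Let $n\ge2$ and $\kappa,r>0$. Suppose that
${\sf A}(\rho)/\sinh^{n-1}(\kappa\rho)$ is non-increasing on $(0,\infty)$ and that
$\liminf_{\rho\to0}{\sf A}(\rho)/(n\omega_n\rho^{n-1})=1$. Then
\begin{equation}\label{comparison}
\lambda_{1,d}(B_r(x_0))\le\lambda_{1,d_h}(B_r^\kappa),
\end{equation}
and equality forces $\mu(B_\rho(x_0))=V_\rho^\kappa$ for all $\rho\in(0,r)$.
\end{theorem}

\begin{remark}
(i) The proof in \cite{K} relies on the monotonicity of a quotient of
hypergeometric functions, obtained from a continued fraction. We only observe that
Cheng's own idea, to transplant the model eigenfunction and integrate by parts,
still works if one uses a Stieltjes integral.

(ii) The remaining result of \cite{K} is the vanishing of the first eigenvalue of
the Funk ball. It already has a proof of a few lines in \cite[\S5.2]{K}, and we do
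not return to it.
\end{remark}

Section \ref{sec-prelim} collects the facts on radial eigenfunctions and measures
that we need. Theorems \ref{main} and \ref{cheng} are proved in Sections
\ref{sec-main} and \ref{sec-cheng}, which are independent of each other.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hyperbolic spaces}\label{sec-hyp}
Put $m=\frac{n-1}2$. For $\kappa=1$ we write $\mathbb H^n$ and $B_r$. Rescaling
the metric gives
\begin{equation}\label{scaling}
\lambda_{1,d_h}(B_r^\kappa)=\kappa^2\lambda_{1,d_h}(B_{\kappa r}).
\end{equation}
We use one standard fact from spectral theory, see \cite[Chapter I]{Chavel}: the
least Dirichlet eigenvalue of a ball is positive and simple, with an eigenfunction
that is positive inside and smooth up to the boundary. By simplicity, this
eigenfunction is radial.

In polar coordinates on $\mathbb H^n$ one has
$\Delta=\partial_\rho^2+2m\coth\rho\,\partial_\rho
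+\sinh^{-2}\!\rho\,\Delta_{\mathbb S^{n-1}}$. Thus a smooth radial solution of
$-\Delta f=\lambda f$ satisfies
\begin{equation}\label{ode}
f''+2m\coth\rho\,f'+\lambda f=0,\qquad f'(0)=0.
\end{equation}
For $\lambda>0$, \emph{a solution of \eqref{ode} is determined by $f(0)$}, because
$|f'|^2+\lambda|f|^2$ is non-increasing.

\subsection{Mehler's integral}
The solutions of \eqref{ode} have the following classical form.

\begin{proposition}\label{mehler}
Let $\gamma\in\mathbb C$ and $\lambda=m^2+\gamma^2$. There is a smooth radial
solution $\varphi_\gamma$ of $-\Delta\varphi_\gamma=\lambda\varphi_\gamma$ on
$\mathbb H^n$ such that $\varphi_\gamma(0)=1$ and, for a constant $c_n>0$,
\begin{equation}\label{mehler-formula}
\varphi_\gamma(\rho)=\frac{c_n}{\sinh^{n-2}\rho}
\int_0^\rho(2\cosh\rho-2\cosh t)^{m-1}\cos(\gamma t)\dd t,\qquad\rho>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $b=\cosh\rho-\sinh\rho\cos\theta$, where $\theta$ is the angle with a fixed
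direction. This function is positive and smooth, being the restriction of a linear
function in the hyperboloid model. Since
$\Delta_{\mathbb S^{n-1}}\cos\theta=-2m\cos\theta$, direct differentiation gives
$\Delta b=nb$ and $|\nabla b|^2=b^2$. Hence $\Delta b^p=p(p+2m)b^p$, which equals
$-\lambda b^p$ for $p=-m+i\gamma$. Rotations commute with $\Delta$, so the
spherical mean
\[
\varphi_\gamma(\rho)=\frac{c_n}2\int_0^\pi b^{-m+i\gamma}\sin^{n-2}\theta\dd\theta,
\qquad\text{where }\ \frac2{c_n}=\int_0^\pi\sin^{n-2}\theta\dd\theta,
\]
is a smooth solution of the same equation, and $\varphi_\gamma(0)=1$. Substitute
$b=e^t$, $-\rho<t<\rho$. Then $\sinh\rho\sin\theta\dd\theta=e^t\dd t$ and
$(\sinh\rho\sin\theta)^2=e^t(2\cosh\rho-2\cosh t)$, so that
\[
(\sinh\rho\sin\theta)^{n-2}\dd\theta=e^{mt}(2\cosh\rho-2\cosh t)^{m-1}\dd t.
\]
The factor $e^{mt}$ cancels $b^{-m}$, and the odd part of $e^{i\gamma t}$
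integrates to zero.
\end{proof}

\subsection{Metric measure spaces}\label{sec-mms}
This subsection is needed only for Theorem \ref{cheng}. The distance $d$ need not
be symmetric. As usual, forward and backward balls are assumed to generate the same
separable topology, and $\mu$ is a locally finite Borel measure with full support.
Properness means that the sets $\{d(x,\cdot)\le\rho\}$ are compact, and $u$ is
Lipschitz if $u(y)-u(x)\le Ld(x,y)$ for some $L$ and all $x,y$.

Under the hypotheses of Theorem \ref{cheng}, the non-decreasing, left-continuous
function $\rho\mapsto\mu(B_\rho(x_0))$ has a bounded upper right Dini derivative
${\sf A}$ on $(0,r]$. It is therefore continuous, and then Lipschitz, on this
interval. Consequently, for every bounded Borel function $\Phi$,
\begin{equation}\label{polar}
\int_{B_r(x_0)}\Phi(d(x_0,x))\dd\mu(x)
=\mu(\{x_0\})\Phi(0)+\int_0^r\Phi(\rho){\sf A}(\rho)\dd\rho.
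\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec-main}

By \eqref{scaling} we may take $\kappa=1$. Write
$\lambda_{1,d_h}(B_r)=m^2+\alpha^2$, with $\alpha>0$ or $\alpha\in i\mathbb R$. By
uniqueness in \eqref{ode}, the first eigenfunction is a multiple of
$\varphi_\alpha$, so $\varphi_\alpha(r)=0$. This excludes $\alpha\in i\mathbb R$,
for which the integrand in \eqref{mehler-formula} is positive. Conversely, if
$\varphi_\gamma(r)=0$, then $m^2+\gamma^2$ is a Dirichlet eigenvalue of $B_r$. Thus
\begin{equation}\label{zero}
\alpha\text{ is the least positive zero of }\gamma\mapsto\varphi_\gamma(r).
\end{equation}

\subsection{The expansion}\label{sec-expansion}
Take $\rho=r$ and $t=r-s$ in \eqref{mehler-formula}. Since
\[
2\cosh r-2\cosh(r-s)=e^r(1-e^{-s})(1-e^{s-2r}),
\]
the number $\varphi_\gamma(r)$ is a positive multiple of
\[
F_r(\gamma)=\int_0^r(1-e^{-s})^{m-1}(1-e^{s-2r})^{m-1}\cos(\gamma(r-s))\dd s.
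\]
The second factor is $1+O(e^{-r})$, uniformly for $0<s<r$. Write the first factor
as $1-g(s)$, and define
\[
h_n=\int_0^\infty g(s)\dd s,\qquad g(s)=1-(1-e^{-s})^{m-1}.
\]
As $m\ge\frac12$, the function $g$ is $O(s^{-1/2})$ at $0$ and $O(e^{-s})$ at
infinity. Hence, as $r\to\infty$,
\begin{equation}\label{key}
F_r(\gamma)=\frac{\sin(\gamma r)}{\gamma}
-\int_0^\infty g(s)\cos(\gamma(r-s))\dd s+O(re^{-r})
\quad\text{uniformly in }\gamma>0.
\end{equation}

We use \eqref{key} twice. First, it shows that
$\frac1rF_r(\frac\tau r)\to\frac{\sin\tau}\tau$ uniformly in $\tau>0$. For each
$\varepsilon\in(0,\pi)$, the limit has a positive lower bound on
$(0,\pi-\varepsilon]$ and is negative at $\pi+\varepsilon$. By \eqref{zero} and the
intermediate value theorem, $\alpha r\to\pi$.

Next, put $\gamma=\alpha$ in \eqref{key} and multiply by $\alpha=O(r^{-1})$. Since
$|\cos(\alpha(r-s))-\cos(\alpha r)|\le\alpha s$, we get
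\[
\sin(\alpha r)=\alpha h_n\cos(\alpha r)+O(r^{-2}).
\]
Dividing by $\cos(\alpha r)\to-1$ and taking the arctangent gives
$\alpha r-\pi=\alpha h_n+O(r^{-2})$. Therefore
\[
\alpha=\frac{\pi}{r-h_n}+O(r^{-3})
=\frac\pi r\left[1+\frac{h_n}r\right]+O(r^{-3}),
\]
and squaring yields \eqref{expansion}.

\subsection{The value of $h_n$}
The substitution $y=1-e^{-s}$ gives $h_n=\int_0^1\frac{1-y^{m-1}}{1-y}\dd y$. Thus
\[
h_3=0,\qquad
h_2=-\int_0^1\frac{{\rm d}y}{\sqrt y\,(1+\sqrt y)}=-2\ln2,\qquad
h_{n+2}-h_n=\int_0^1y^{m-1}\dd y=\frac2{n-1},
\]
and the sums in (i) and (ii) follow.

\subsection{The equation in odd dimensions}
Fix $\gamma>0$. In the variable $z=\cosh\rho$, the differential equation in
\eqref{ode} with $\lambda=m^2+\gamma^2$ reads
\[
(z^2-1)f_{zz}+(2m+1)zf_z+(m^2+\gamma^2)f=0.
\]
Differentiating, we see that $f_z$ solves the same equation with $m+1$ in place of
$m$. For $m=0$ a solution is $\cos(\gamma\rho)$. Hence
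\[
S_l(\gamma,\rho)=-\gamma^{-2}\frac{{\rm d}^l}{{\rm d}z^l}\cos(\gamma\rho)
\]
is a solution for $m=l$, that is, for $n=2l+1$. It is even and real-analytic in
$\rho\in\mathbb R$, since $\frac1{\sinh\rho}\partial_\rho$ preserves this class of
functions. It is not identically zero, since the bounded non-constant function
$\cos(\gamma\rho)$ is not a polynomial in $z$. By uniqueness in \eqref{ode},
$S_l(\gamma,\cdot)$ is a non-zero multiple of $\varphi_\gamma$. In view of
\eqref{zero}, $\alpha$ is the least positive root of $S_l(\alpha,r)=0$, and the
proof is complete. \qed

\begin{remark}\label{further}
Estimate \eqref{key} also contains the further terms of the expansion. Let
$\kappa=1$ and, for small real $\gamma$, write
\[
C(\gamma)=1-i\gamma\int_0^\infty g(s)e^{-i\gamma s}\dd s
=|C(\gamma)|e^{-i\eta(\gamma)},\qquad\eta(0)=0.
\]
Then $\eta$ is odd and real-analytic, with $\eta'(0)=h_n$. By \eqref{key},
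${\rm Im}\,(e^{i\alpha r}C(\alpha))=O(e^{-r})$, and since $\alpha r\to\pi$,
\[
\alpha r-\eta(\alpha)=\pi+O(e^{-r}).
\]
This determines $\alpha$ to all orders in $1/r$. For instance,
$\eta(\alpha)=h_n\alpha+O(\alpha^3)$ gives
\[
\lambda_{1,d_h}(B_r)=\frac{(n-1)^2}4+\frac{\pi^2}{(r-h_n)^2}+O(r^{-5}).
\]
The coefficient of $r^{-4}$ is thus $3\pi^2h_n^2$, whereas the bracket in
\eqref{expansion} contributes $\pi^2h_n^2$. Since $h_n\ne0$ for $n\neq3$, the
remainder in \eqref{expansion} then has exact order $r^{-4}$. The shifted radius
$r-h_n$ already appears in \cite{Park}, and $C(\gamma)/(i\gamma)$ is, up to a
constant factor, Harish-Chandra's $c$-function.
\end{remark}

\section{Proof of Theorem \ref{cheng}}\label{sec-cheng}

Let $\lambda=\lambda_{1,d_h}(B_r^\kappa)$, and let $f:[0,r]\to[0,\infty)$ be the
profile of the first eigenfunction of $B_r^\kappa$, with $f(0)=1$. Put
$\sigma(\rho)=n\omega_n(\sinh(\kappa\rho)/\kappa)^{n-1}$. Then
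$(\sigma f')'=-\lambda\sigma f$ and $f'(0)=f(r)=0$, so $f'<0$ on $(0,r]$. By
hypothesis, $\Theta={\sf A}/\sigma$ is non-increasing and $\Theta(0^+)=1$.

\subsection{Proof of \eqref{comparison}}
Write $d_0=d(x_0,\cdot)$. For $0<t<r$, the function $u_t=f(t)-f(\min\{d_0,t\})$ has
compact support in $B_r(x_0)$ and is a non-decreasing function of $d_0$. Since
$d_0(y)\le d_0(x)+d(x,y)$, it is Lipschitz, and $|\nabla u_t|_d\le|f'(d_0)|$ on
$B_r(x_0)$. The quantity $|\nabla u_t|_d$ can be negative only at strict local
maxima of $u_t$. These form a countable set not containing $x_0$, which is
negligible by \eqref{polar}. Letting $t\to r$ in the Rayleigh quotient of $u_t$, we
obtain
\begin{equation}\label{rayleigh}
\lambda_{1,d}(B_r(x_0))\int_{B_r(x_0)}f(d_0)^2\dd\mu
\le\int_{B_r(x_0)}f'(d_0)^2\dd\mu.
\end{equation}
The function $G=-\sigma ff'$ is positive on $(0,r)$, vanishes at both endpoints,
and satisfies $G'=\sigma(\lambda f^2-(f')^2)$. By \eqref{polar} and an integration
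by parts,
\begin{equation}\label{parts}
\begin{split}
\int_{B_r(x_0)}\left(\lambda f(d_0)^2-f'(d_0)^2\right)\dd\mu
&=\lambda\mu(\{x_0\})+\int_0^r\Theta G'\dd\rho\\
&=\lambda\mu(\{x_0\})+\int_{(0,r)}G\dd(-\Theta)\ge0.
\end{split}
\end{equation}
Together with \eqref{rayleigh}, this proves \eqref{comparison}.

\subsection{Equality in \eqref{comparison}}
In this case \eqref{rayleigh} forces both non-negative terms in the last line of
\eqref{parts} to vanish. Hence $\mu(\{x_0\})=0$ and $\Theta\equiv\Theta(0^+)=1$ on
$(0,r)$. By \eqref{polar},
$\mu(B_\rho(x_0))=\int_0^\rho\sigma(t)\dd t=V_\rho^\kappa$ for all $\rho\in(0,r)$.
\qed

\end{document}
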